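\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Prob}{\operatorname{Pr}}
\newcommand{\K}{K_{r,r}^{(r)}}

\title[The extension of two disjoint edges]{A short proof of the Tur\'an theorem for the extension of two disjoint edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be the $r$-uniform hypergraph formed from two disjoint edges by covering each of the $r^2$ pairs between them with an edge of its own, using $r-2$ new vertices each time. Bene Watts, Norin and Yepremyan determined the Tur\'an number of $\K$ for $r\geq 4$, as conjectured by Hefetz and Keevash. We give a short, self-contained proof of their theorem and of the underlying Erd\H{o}s-Ko-Rado theorem for Lagrangians. The main ingredient is a bound on the weight of an intersecting hypergraph in terms of its heaviest vertex, proved by one induction for all uniformities. Combined with degree majorization, it exhibits the extremal partition directly, so no general stability theorem is needed.
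\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is a hypergraph whose edges all have $r$ vertices. We identify an $r$-graph $G$ with its set of edges, and write $V(G)$ for its set of vertices. The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex $r$-graph that is \emph{$F$-free}, meaning that it has no subgraph isomorphic to $F$.

To form the \emph{extension} of an $r$-graph $F$, take each pair of vertices lying in no edge of $F$ and enlarge it to an edge by adding $r-2$ new vertices, using different vertices for different pairs. Extensions supply many of the known exact results on hypergraph Tur\'an numbers. Mubayi~\cite{mubayi} and Pikhurko~\cite{pikhurko} treated extensions of edgeless $r$-graphs, and wider classes were handled by Brandt, Irwin and Jiang~\cite{BIJ} and by Norin and Yepremyan~\cite{extensions}.

Let $\K$ be the extension of a pair of disjoint edges. Hefetz and Keevash~\cite{HK} showed that for $r=3$ and large $n$ the only extremal $\K$-free $3$-graph is the balanced blowup of the complete $3$-graph on five vertices. For $r\geq4$ they predicted a different answer. An $r$-graph is a \emph{star} if some set $A$ of vertices meets every edge in exactly one vertex. Stars are $\K$-free, since each of two disjoint edges has a vertex in $A$, and no edge covers these two vertices. The largest star on $n$ vertices has
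\[
s(n)=\max_{0\leq i\leq n} i\binom{n-i}{r-1}
\]
edges. The prediction was confirmed by Bene Watts, Norin and Yepremyan, and for $r=4$ independently by Wu, Peng and Chen~\cite{WPC}.

\begin{thm}[Bene Watts, Norin and Yepremyan~\cite{BNY}]\label{t:main}
For each $r\geq4$ there is $n_0$ such that, for all $n>n_0$, we have $\ex(n,\K)=s(n)$ and every $\K$-free $r$-graph with $n$ vertices and $s(n)$ edges is a star.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{t:main}. Like the earlier proofs, it goes through Lagrangians, which originate in the work of Motzkin and Straus~\cite{MS} and were carried over to hypergraphs by Frankl and R\"odl~\cite{FR} and Sidorenko~\cite{sidorenko}. For a hypergraph $H$ and nonnegative weights $p$ on its vertices, let
\[
\lambda(H,p)=\sum_{e\in H}\prod_{v\in e}p(v).
\]
The \emph{Lagrangian} $\lambda(H)$ is the maximum of $\lambda(H,p)$ over all probability distributions $p$ on $V(H)$. A set system is \emph{intersecting} if $e\cap f\neq\emptyset$ for any two of its members $e,f$, equal or not, and it is \emph{principal} if one vertex belongs to all of its members. Put
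\[
\sigma_r=\left(1-\frac1r\right)^{r-1}\qquad\text{and}\qquad
\kappa_r=\prod_{i=1}^{r-1}\left(1-\frac{i}{2r-1}\right).
\]
Then $\sigma_r$ is the supremum of $r!\lambda(H)$ over principal $r$-graphs, and $\kappa_r$ is the value of $r!\lambda(H)$ for the complete $r$-graph on $2r-1$ vertices. The core of~\cite{BNY} is the following analogue of the Erd\H{o}s-Ko-Rado theorem~\cite{EKR}, which we also reprove.

\begin{thm}[Bene Watts, Norin and Yepremyan~\cite{BNY}]\label{t:gap}
For each $r\geq4$ there is $c_r>0$ such that $r!\lambda(H)<\sigma_r-c_r$ for every intersecting $r$-graph $H$ that is not principal.
\end{thm}

The proof of Theorem~\ref{t:gap} in~\cite{BNY} has to preserve non-principality under compressions, and it ends in a case analysis with separate computations for $r=4,5,6$. Theorem~\ref{t:main} is then deduced from the local stability method of~\cite{gentriangle,extensions}. Liu, Mubayi and Reiher~\cite{LMR} later gave a shorter proof of stability, in a stronger minimum degree form, for the associated family of weak expansions. They combine Theorem~\ref{t:gap} with a general theorem on symmetrization and vertex-extendability. We derive both of the theorems above from a single inequality.

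\begin{thm}\label{t:weight}
Let $r\geq2$, let $H$ be an intersecting $r$-graph, let $p$ be a probability distribution on $V(H)$, and let $a=\max_v p(v)$. Then
\[
r!\lambda(H,p)\leq\max\left\{\kappa_r,\ ra(1-a)^{r-1}\right\}.
\]
\end{thm}

Our proof of Theorem~\ref{t:weight} keeps the basic step of~\cite{BNY}, which is modelled on the generating sets of Ahlswede and Khachatrian~\cite{AK}: compress, discard the lightest vertex, and average over two smaller intersecting systems. This step can lose weight. The new idea is to add the complete $r$-graph on $2r-1$ vertices as a third term of the average, which makes up for the loss and removes the need for numerical estimates. As the statement allows principal $r$-graphs, compressions can be applied freely.

Theorem~\ref{t:weight} also shortens the stability argument. For $r\geq4$ it forces a nearly optimal distribution to have a vertex of weight close to $1/r$. Erd\H{o}s's degree majorization~\cite{erdos}, which F\"uredi~\cite{furedi} used to prove stability for graphs, converts this into a vertex of the original $r$-graph with about $n/r$ non-neighbours. Its neighbourhood is, up to a small error, the larger side of the star.

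Section~\ref{s:lagrangian} contains the proofs of Theorems~\ref{t:gap} and~\ref{t:weight}. In Section~\ref{s:stability} we deduce Theorem~\ref{t:main} from Theorem~\ref{t:weight} alone.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$, and $X^{(k)}$ for the family of $k$-element subsets of $X$. An \emph{$(\leq r)$-graph} is a system of sets of size at most $r$. Let $F$ be an $r$-graph. Its subgraph induced by $X$ is $F[X]$. The \emph{link} $L_F(v)$ of a vertex $v$ consists of the sets $e\setminus\{v\}$ with $v\in e\in F$, and $|L_F(v)|$ is the \emph{degree} of $v$. Two distinct vertices are \emph{adjacent} if some edge contains both, and $N_F(v)$ is the set of vertices adjacent to $v$. Subscripts are omitted when no confusion can arise.

\section{Lagrangians of Intersecting $r$-graphs}\label{s:lagrangian}

We begin with three elementary facts. First, $\kappa_r$ is the probability that $r$ independent uniform samples from $[2r-1]$ are distinct, and by Maclaurin's inequality no other distribution on $[2r-1]$ makes this probability larger. Second, the $r-1$ factors defining $\kappa_r$ have mean $1-r/(4r-2)<3/4$, so the AM-GM inequality gives
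\begin{equation}\label{e:kappa}
\kappa_r<(3/4)^{r-1}\leq\sigma_r\qquad\text{for } r\geq4.
\end{equation}
Third, the maximum of $ra(1-a)^{r-1}$ on $[0,1]$ is $\sigma_r$, and it is attained only at $a=1/r$.

\begin{proof}[Proof of Theorem~\ref{t:gap} assuming Theorem~\ref{t:weight}]
We may assume that $\lambda(H)>0$. Let $p$ attain $\lambda(H)$, let $v$ be a vertex of largest weight $a<1$, and let $e$ be an edge avoiding $v$. The partial derivatives of $\lambda(H,p)$ are equal on the support of $p$, so $\lambda(L(v),p)=r\lambda(H)$ by homogeneity. Hence $r!\lambda(H)$ is the probability that $r-1$ independent samples from $p$ form a member of $L(v)$. For this to happen the samples must avoid $v$, be distinct, and meet $e$.

Condition on the samples avoiding $v$. If some vertex of $e$ now has probability at least $1/(2r)$, then the first two samples coincide with probability at least $(2r)^{-2}$. If not, then all samples miss $e$ with probability at least $2^{1-r}$. Thus $r!\lambda(H)\leq(1-\eta)(1-a)^{r-1}$, where $\eta=\min\{(2r)^{-2},2^{1-r}\}$. Together with Theorem~\ref{t:weight} this gives
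\[
r!\lambda(H)\leq\max\left\{\kappa_r,\ \min\{ra,1-\eta\}(1-a)^{r-1}\right\}.
\]
The right side is a continuous function of $a\in[0,1]$ that depends only on $r$ and is everywhere less than $\sigma_r$. Its maximum is therefore less than $\sigma_r$.
\end{proof}

We turn to Theorem~\ref{t:weight}. After deleting vertices of weight zero, we may assume that $V(H)=[n]$ and $a=p(1)\geq\dots\geq p(n)>0$. Draw $r$ independent samples from $p$. For $m\in[n]$ and $e\subseteq[m]$, say that the samples have \emph{$m$-trace} $e$ if every element of $e$ is drawn exactly once and no other element of $[m]$ is drawn. Let $w_m(e)$ be the probability of this event, and let $w_m(G)=\sum_{e\in G}w_m(e)$. These are the weights used in~\cite{BNY}. Since $w_n(H)=r!\lambda(H,p)$, Theorem~\ref{t:weight} is the case $m=n$ of the next statement.

\begin{thm}\label{t:trace}
Let $M=\max\{\kappa_r,\,ra(1-a)^{r-1}\}$. For every $m\in[n]$, every intersecting $(\leq r)$-graph $G$ on $[m]$ satisfies $w_m(G)\leq M$.
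\end{thm}

For a set system $G$ on $[m]$, let $G^*=\{e\setminus\{m\}: e\in G\}$. The following lemma is the usual compression argument, going back to~\cite{EKR}.

\begin{lem}\label{l:compress}
Among the intersecting $(\leq r)$-graphs on $[m]$ that maximize $w_m$, there is one, $G$, with the following property: if $e,f\in G^*$ are disjoint, then $e,f\notin G$ and $e\cup f=[m-1]$.
\end{lem}

\begin{proof}
Choose a maximizer $G$ with as few members containing $m$ as possible. Fix $i<m$. For a set $e$ containing $m$ but not $i$, write $e'=(e\setminus\{m\})\cup\{i\}$. Replace every such $e\in G$ by $e'$, unless $e'$ is already in $G$. As $p(i)\geq p(m)$, the weight does not decrease. The new system is intersecting. Indeed, a disjoint pair would consist of a new set $e'$ and an unmoved set $f$ with $e\cap f=\{m\}$ and $i\notin f$; but then $f'\in G$, and $f'$ is disjoint from $e$. By the choice of $G$ no set was moved. So $e'\in G$ whenever $e\in G$ contains $m$ but not $i$.

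Now let $e,f\in G^*$ be disjoint. One of $f$ and $f\cup\{m\}$ lies in $G$, and both are disjoint from $e$, so $e\notin G$. Likewise $f\notin G$. Hence $e\cup\{m\}$ and $f\cup\{m\}$ lie in $G$. If some $i\in[m-1]$ were outside $e\cup f$, then $e\cup\{i\}$ would be a member of $G$ disjoint from $f\cup\{m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
We use induction on $m$. If $m=1$, then $G\subseteq\{\{1\}\}$ and $w_1(G)\leq ra(1-a)^{r-1}$. Let $m\geq2$. It suffices to consider the system $G$ given by Lemma~\ref{l:compress}.

Let $C$ consist of those members of $G^*$ that are disjoint from some member of $G^*$. By the lemma, $C$ is a union of complementary pairs of subsets of $[m-1]$, these are the only disjoint pairs in $G^*$, and no member of $C$ lies in $G$. In particular, members of $C$ have size at most $r-1$. Exactly one set of each pair contains $1$, so
\[
G_1=G^*\setminus\{e\in C:1\in e\}\qquad\text{and}\qquad G_2=G^*\setminus\{e\in C:1\notin e\}
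\]
are both intersecting. Put $y_e=1/2$ for $e\in C$ and $y_e=1$ for $e\in G^*\setminus C$. By induction,
\begin{equation}\label{e:y}
\sum_{e\in G^*}y_e\,w_{m-1}(e)=\frac{w_{m-1}(G_1)+w_{m-1}(G_2)}{2}\leq M.
\end{equation}

Condition on the samples having $(m-1)$-trace $e\in G^*$, and write $k=r-|e|$. The number $Z$ of samples equal to $m$ is then binomial with parameters $k$ and
\[
\alpha=\frac{p(m)}{p(m)+\dots+p(n)}.
\]
For the samples to have an $m$-trace in $G$ we need $Z\leq1$, and if $e\in C$ we need $Z=1$. Therefore
\begin{equation}\label{e:x}
w_m(G)\leq\sum_{e\in G^*}x_e\,w_{m-1}(e),\qquad\text{where}\quad
x_e=\begin{cases}\Prob[Z=1]&\text{if } e\in C,\\ \Prob[Z\leq1]&\text{if } e\notin C.\end{cases}
\end{equation}

\medskip\noindent{\bf Case 1: $C=\emptyset$ or $\alpha\leq1/2$.}

If $\alpha\leq1/2$, then $\Prob[Z=1]\leq\Prob[Z\text{ is odd}]=\frac12\left(1-(1-2\alpha)^k\right)\leq\frac12$. So in this case $x_e\leq y_e$ for all $e\in G^*$, and \eqref{e:y} and \eqref{e:x} give $w_m(G)\leq M$.

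\medskip\noindent{\bf Case 2: $C\neq\emptyset$ and $\alpha>1/2$.}

Each $e\in C$ has a complement in $[m-1]$ of size at most $r-1$, so
\begin{equation}\label{e:m}
m\leq|e|+r=2r-k.
\end{equation}
In particular $m\leq2r-1$. Replace every sample outside $[m-1]$ by an independent uniform element of $\{m,\ldots,2r-1\}$. This produces $r$ independent samples from one distribution on $[2r-1]$, and they are distinct with probability at most $\kappa_r$. Hence
\begin{equation}\label{e:z}
\sum_{e\in G^*}z_e\,w_{m-1}(e)\leq\kappa_r\leq M,
\end{equation}
where $z_e$ is the probability that $k$ independent uniform elements of $\{m,\ldots,2r-1\}$ are distinct. Clearly $z_e=1$ if $k\leq1$. If $e\in C$ and $k=2$, then $m\leq2r-2$ by \eqref{e:m}, so $z_e\geq1/2$.

Let $\theta=2(1-\alpha)\in[0,1)$. By \eqref{e:y}, \eqref{e:x} and \eqref{e:z}, it is enough to check that
\[
x_e\leq\theta y_e+(1-\theta)z_e\qquad\text{for all } e\in G^*.
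\]
Suppose that $e\notin C$. If $k\leq1$, then the right side equals $1$. If $k\geq2$, then $x_e\leq1-\alpha^2\leq\theta=\theta y_e$.

Suppose that $e\in C$, so that $k\geq1$ and $x_e=k\alpha(1-\alpha)^{k-1}$. If $k=1$, then both sides equal $\alpha$. If $k=2$, then $x_e\leq1/2$ while $y_e,z_e\geq1/2$. If $k\geq3$, then $\alpha(1-\alpha)\leq1/4$ and $1-\alpha<1/2$ give $x_e\leq k2^{1-k}(1-\alpha)\leq1-\alpha=\theta y_e$.
\end{proof}

\section{Stability: Proof of Theorem~\ref{t:main}}\label{s:stability}

\subsection{Reduction to Large Minimum Degree}

Fix $r\geq4$ and let $d_r=\sigma_r/(r-1)!$, so that $s(n)=(d_r/r+o(1))n^r$. We prove the following minimum degree statement, of the kind obtained in~\cite{LMR}.

\begin{thm}\label{t:degree}
There are $\eps>0$ and $n_1$ such that every $\K$-free $r$-graph on $n\geq n_1$ vertices with minimum degree at least $(d_r-\eps)n^{r-1}$ is a star.
\end{thm}

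Theorem~\ref{t:main} follows by the standard deletion argument.

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Theorem~\ref{t:degree}]
Duplicating a vertex of maximum degree in a largest star on $m-1$ vertices shows that $s(m)-s(m-1)\geq rs(m-1)/(m-1)$. After increasing $n_1$, we may thus assume that $s(m)-s(m-1)\geq(d_r-\eps)m^{r-1}$ for all $m\geq n_1$.

Let $F$ be $\K$-free, with $n>n_1+\binom{n_1}{r}$ vertices and at least $s(n)$ edges. As long as the current $r$-graph has $m$ vertices and one of them has degree less than $s(m)-s(m-1)$, delete that vertex. When $m$ vertices remain, there are at least $s(m)+n-m$ edges. This is impossible for $m=n_1$, so the process stops at some $m>n_1$. By Theorem~\ref{t:degree} the final $r$-graph is a star, and so has at most $s(m)$ edges. Hence $m=n$, and $F$ is a star with $s(n)$ edges. As stars are $\K$-free, the theorem follows.
\end{proof}

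\subsection{Finding the Star: Proof of Theorem~\ref{t:degree}}

We need two lemmas. Let $h=|V(\K)|$. A pair of vertices of an $n$-vertex $r$-graph $F$ is \emph{heavy} if it lies in more than $hn^{r-3}$ edges, and \emph{light} otherwise. Separating pairs in this way is customary for extensions; see for instance~\cite{BIJ}.

\begin{lem}\label{l:embed}
Let $e$ and $f$ be disjoint edges of $F$. Suppose that all pairs with one vertex in each of $e$ and $f$ are heavy, except possibly for one pair, which has the form $g\cap(e\cup f)$ with $g\in F$. Then $F$ contains $\K$.
\end{lem}

\begin{proof}
Cover the exceptional pair, if there is one, by $g$. Cover the other pairs one at a time. At each step at most $h$ vertices have been used, and any three vertices lie in at most $n^{r-3}$ edges. So some edge through the current pair avoids all the other used vertices.
\end{proof}

The second lemma is Erd\H{o}s's degree majorization~\cite{erdos}, written for weighted $r$-graphs.

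\begin{lem}\label{l:major}
For every $r$-graph $H$ on $n$ vertices there is a probability distribution $p$ on $V(H)$ such that $\lambda(H,p)\geq|H|/n^r$, the vertices of positive weight are pairwise adjacent, and $p(v)\leq1-|N(v)|/n$ for every vertex $v$.
\end{lem}

\begin{proof}
Start with $p$ uniform and $U=V(H)$, and repeat the following step until $U$ is empty. Select $v\in U$ maximizing $\lambda(L(v),p)$, and let $W=U\setminus N(v)$, so that $v\in W$. Move all the weight of $W$ to $v$, and remove $W$ from $U$.

Setting the weights in $W$ to zero decreases $\lambda(H,p)$ by at most
\[
\sum_{u\in W}p(u)\lambda(L(u),p)\leq p(W)\lambda(L(v),p).
\]
No member of $L(v)$ meets $W$, so placing the weight $p(W)$ on $v$ then increases $\lambda(H,p)$ by exactly $p(W)\lambda(L(v),p)$. Thus $\lambda(H,p)$ never drops below its initial value $|H|/n^r$. In the end only the selected vertices have positive weight. A selected vertex $v$ has weight $|W|/n\leq1-|N(v)|/n$, and all vertices selected after it lie in $N(v)$.
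\end{proof}

Suppose that Theorem~\ref{t:degree} is false. Then there is a sequence of $\K$-free $r$-graphs $F$, none of them a star, with $n=|V(F)|\to\infty$ and
\begin{equation}\label{e:degree}
|L(u)|\geq(d_r-o(1))n^{r-1}\qquad\text{for all } u\in V(F).
\end{equation}
Asymptotic notation refers to this sequence, and all estimates are uniform in the vertices involved. The words heavy and light always refer to $F$.

\begin{claim}\label{c:vertex}
We have $|F|=(d_r/r+o(1))n^r$. Moreover, there are a vertex $v$ and a set $B\subseteq N(v)$ of size $(1-1/r+o(1))n$ such that $|B^{(r-1)}\setminus L(v)|=o(n^{r-1})$ and $B$ contains $o(n^2)$ light pairs.
\end{claim}

\begin{proof}
Only $O(n^{r-1})$ edges contain a light pair. Delete the $O(\sqrt n)$ vertices that lie in more than $n^{r-3/2}$ such edges, and then delete all remaining such edges. The resulting $r$-graph $H$ has $n-o(n)$ vertices and $|F|-o(n^r)$ edges, and its degrees still satisfy \eqref{e:degree}.

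Apply Lemma~\ref{l:major} to $H$. Let $Q$ be the support of the distribution $p$ so obtained, and let $v$ be a vertex of largest weight $a$. All pairs in $Q$ are heavy, so $H[Q]$ is intersecting by Lemma~\ref{l:embed}. By \eqref{e:degree}, Theorem~\ref{t:weight} and \eqref{e:kappa},
\[
\sigma_r-o(1)\leq\frac{r!\,|H|}{|V(H)|^r}\leq r!\lambda(H[Q],p)\leq\max\left\{\kappa_r,\ ra(1-a)^{r-1}\right\}\leq\sigma_r.
\]
This gives the estimate for $|F|$ and, as $\kappa_r<\sigma_r$, it also gives $a=1/r+o(1)$.

Let $B=N_H(v)$. Lemma~\ref{l:major} gives $|B|\leq(1-a)n$, and $L_H(v)\subseteq B^{(r-1)}$. Hence
\[
(d_r-o(1))n^{r-1}\leq|L_H(v)|\leq\binom{|B|}{r-1}\leq(d_r+o(1))n^{r-1}.
\]
So $B$ has the stated size, and $L_H(v)$ contains all but $o(n^{r-1})$ members of $B^{(r-1)}$. No member of $L_H(v)$ contains a light pair, so $B$ contains only $o(n^2)$ light pairs.
\end{proof}

Let $A=V(F)\setminus B$, and note that $|A|=(1/r+o(1))n$ and $\binom{|B|}{r-1}=(d_r+o(1))n^{r-1}$. For $u\in V(F)$, let $\beta(u)$ be the proportion of the members of $B^{(r-1)}$ that lie in $L(u)$. We will recover the two sides of the star from the values of $\beta$.

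\begin{claim}\label{c:adjacent}
If $u$ and $w$ are adjacent, then $\beta(u)+\beta(w)\leq1+o(1)$.
\end{claim}

\begin{proof}
Let $g$ be an edge containing $u$ and $w$. From $L(u)\cap L(w)\cap B^{(r-1)}$ discard the sets that meet $g$, and those containing a vertex that forms a light pair with $u$ or with $w$. Only $O(n^{r-2})$ sets are discarded, so the remaining family $J$ satisfies
\[
|J|\geq(\beta(u)+\beta(w)-1-o(1))\binom{|B|}{r-1}.
\]
Any two sets $f,f'\in J$ either intersect or have a light pair between them, since otherwise Lemma~\ref{l:embed} applies to $f\cup\{u\}$, $f'\cup\{w\}$ and $g$. By Claim~\ref{c:vertex} there are only $o(n^{2r-2})$ such pairs $(f,f')$ of members of $B^{(r-1)}$. Hence $|J|=o(n^{r-1})$.
\end{proof}

\begin{claim}\label{c:average}
We have $\sum_{u\in A}(1-\beta(u))=o(n)$.
\end{claim}

\begin{proof}
Let $t_j$ be the number of edges with exactly $j$ vertices in $A$. Every $w\in B$ is adjacent to $v$, and $\beta(v)=1-o(1)$, so $\beta(w)=o(1)$ by Claim~\ref{c:adjacent}. Hence $t_0=o(n^r)$. Summing \eqref{e:degree} over $B$, we get
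\[
\left(\frac{r-1}{r}\,d_r-o(1)\right)n^r\leq\sum_{j=0}^r(r-j)t_j\leq(r-2)|F|+t_1+2t_0.
\]
By Claim~\ref{c:vertex} it follows that $t_1\geq(d_r/r-o(1))n^r$. As $t_1=\binom{|B|}{r-1}\sum_{u\in A}\beta(u)$, we conclude that $\sum_{u\in A}\beta(u)\geq n/r-o(n)=|A|-o(n)$.
\end{proof}

Let $A'=\{u\in V(F):\beta(u)>2/3\}$. For large $n$, no edge contains two vertices of $A'$, by Claim~\ref{c:adjacent}. Also $|A\setminus A'|=o(n)$, by Claim~\ref{c:average}.

\begin{claim}\label{c:light}
Every vertex $w\notin A'$ lies in only $o(n)$ light pairs.
\end{claim}

\begin{proof}
By \eqref{e:degree} and $\beta(w)\leq2/3$, there are $\Omega(n^{r-1})$ members of $L(w)$ that meet $A$. So $w$ is adjacent to $\Omega(n)$ vertices of $A$. By Claim~\ref{c:average} one of them, $u$, has $\beta(u)=1-o(1)$, and so $\beta(w)=o(1)$ by Claim~\ref{c:adjacent}. Next, a member of $L(w)$ with two or more vertices in $A$ must meet $A\setminus A'$, so there are $o(n^{r-1})$ such members.

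Thus all but $o(n^{r-1})$ members of $L(w)$ lie in the family $T$ of $(r-1)$-sets with exactly one vertex in $A$. Since $|T|=|A|\binom{|B|}{r-2}=(d_r+o(1))n^{r-1}$, it follows from \eqref{e:degree} that $|T\setminus L(w)|=o(n^{r-1})$. Every vertex $x$ lies in $\Omega(n^{r-2})$ members of $T$, and if $\{w,x\}$ is light, then only $O(n^{r-3})$ of these are in $L(w)$. So there are only $o(n)$ such vertices $x$.
\end{proof}

Suppose that an edge $e$ avoids $A'$. By Claim~\ref{c:light}, only $o(n)$ vertices lie in $e$ or form a light pair with a vertex of $e$. These vertices meet $o(n^r)$ edges, so some edge $f$ avoids all of them. Then Lemma~\ref{l:embed}, applied to $e$ and $f$, gives a copy of $\K$, which is impossible. Therefore, for large $n$, every edge of $F$ has exactly one vertex in $A'$, and $F$ is a star. This contradiction proves Theorem~\ref{t:degree}, and with it Theorem~\ref{t:main}.

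\section{Concluding Remarks}

\subsection*{Small Uniformities.}

The proof of Theorem~\ref{t:weight} does not use the assumption $r\geq4$. It shows that for every $r\geq2$ the supremum of $r!\lambda(H)$ over intersecting $r$-graphs is $\max\{\kappa_r,\sigma_r\}$. For $r=3$ we have $\kappa_3=12/25>4/9=\sigma_3$, which recovers the maximum found by Hefetz and Keevash~\cite{HK}. The change of extremal structure between $r=3$ and $r=4$ enters our argument only through \eqref{e:kappa}.

\subsection*{Larger Intersections.}

A version of the Complete Intersection Theorem~\cite{AK} for Lagrangians of $t$-intersecting $r$-graphs is conjectured in~\cite{BNY}. For $t=1$, the two terms in Theorem~\ref{t:weight} correspond to the first and the last of the candidate families in that conjecture. It would be interesting to know whether the averaging in Case~2 has an analogue for $t\geq2$.

\end{document}
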